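\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ff}{f\ast f}
\newcommand{\fof}{f\circ f}
\newcommand{\ffi}{\|\ff\|_\infty}

\begin{document}

\title[The supremum of autoconvolutions via an exponential kernel]{The supremum of autoconvolutions: a short proof with an exponential kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Martin and O'Bryant showed that $\ffi\ge 0.631\,\|f\|_1^2/I$ whenever $f\ge0$ vanishes outside an interval of length $I$. We give a one-page proof of their theorem, with the larger constant $0.64$. It uses the kernel $e^{-|x|}$, Tonelli's theorem, and the Cauchy--Schwarz inequality. No Fourier analysis is involved, and the numerical work comes down to $2400<49^2$. The constant $0.64$ had previously been reached only by computer.
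\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How evenly can the sum of two independent, identically distributed random variables be spread over its range? If the variables have a density $f$ that lives on an interval of length $I$, then their sum has the density
\[
\ff(x):=\int_\RR f(y)f(x-y)\,dy,
\]
which lives on an interval of length $2I$. More generally, write $f^{\ast h}$ for the convolution of $h$ copies of a nonnegative integrable function $f$ on such an interval. Averaging $f^{\ast h}$ over an interval of length $hI$ shows that $\|f^{\ast h}\|_\infty\ge\|f\|_1^h/(hI)$. Martin and O'Bryant \cite[Theorem~1.1]{MO} proved that for even $h$ and $f\in L^1(\RR)\cap L^2(\RR)$, this bound can be multiplied by $1.262$. The purpose of this note is to give a much simpler proof of their theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $f\in L^1(\RR)$ be a nonnegative function with $\|f\|_1>0$ that vanishes outside an interval of length $I$. For every even integer $h\ge2$,
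\[
\|f^{\ast h}\|_\infty>\frac{1.28}{hI}\,\|f\|_1^h.
\]
\end{theorem}

The condition $\|f\|_1>0$, which any strict inequality of this kind requires, is tacit in \cite{MO}.

The proof in \cite{MO} builds on work of Yu \cite{Yu}, and uses Fourier series with two periods and two auxiliary functions. The first function is handled through Bessel functions and an elliptic integral, and the second is a Selberg majorant with $21$ terms; both call for numerical computation. Matolcsi and Vinuesa \cite{MV} refined that argument to reach $1.2748$, chiefly by means of a numerically optimized cosine polynomial with $119$ terms. Cloninger and Steinerberger \cite{CS} obtained $1.28$ from a large computer search, and Ivanisvili and Xie \cite{IX} sharpened one of their estimates. The best constant we know of is $1.2937$, which Kim and Pilanci \cite{KP} certified with a semidefinite program and interval arithmetic. Thus the constant in Theorem~\ref{thm:main} is not a record. What is new is a proof that is short, quotes no earlier result on the problem, and can be checked entirely by hand.

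The applications given in \cite{MO} inherit these features. We state three of them with the constants that Theorem~\ref{thm:main} provides. In the first, a set $C\subseteq\RR$ is \emph{centrally symmetric} if it is invariant under some reflection $y\mapsto x-y$.

\begin{corollary}\label{cor:measure}
If $B\subseteq[0,1]$ has Lebesgue measure $\epsilon>0$, then some centrally symmetric subset of $B$ has measure greater than $0.64\,\epsilon^2$.
\end{corollary}

The second concerns \emph{$B^\ast[g]$ sets}: sets $A$ of integers such that each integer equals $a_1+a_2$ for at most $g$ ordered pairs $(a_1,a_2)\in A^2$.

\begin{corollary}\label{cor:Bg}
For all positive integers $g$ and $n$, a $B^\ast[g]$ set in $\{1,\dots,n\}$ has fewer than $\frac54\sqrt{gn}$ elements.
\end{corollary}

The third is a weighted version of the second.

\begin{corollary}\label{cor:poly}
Let $p\ne0$ be a polynomial of degree less than $n$ whose coefficients are nonnegative. Then some coefficient of $p^2$ exceeds $0.64\,p(1)^2/n$.
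\end{corollary}

Our proof keeps the outline of \cite{MO}. We add to $\ff$ the autocorrelation $\fof$, an idea due to Yu, and estimate the integral of the sum against a kernel from both sides. The upper estimate is a variant of \cite[Lemmas~3.1 and~3.2]{MO}. For the lower estimate we view the integral as the squared $L^2$ norm of a smoothing of the even part of $f$, as in a remark of Matolcsi and Vinuesa \cite[Section~3]{MV}. The new step is to give up compact support and take the kernel $e^{-|x|}$. For this kernel, one application of Cauchy--Schwarz gives the sharp lower estimate, and that estimate is strong enough that no second auxiliary function is needed.

Section~\ref{sec:notation} contains two short lemmas, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. The corollaries follow in Section~\ref{sec:corollaries}. Section~\ref{sec:open} explains why the kernel does so well and where there may be room to do better.

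\section{Notation and the kernel function}\label{sec:notation}

A \emph{pdf} is a nonnegative function on $\RR$ with integral $1$. The autocorrelation of a pdf $f$ is
\[
\fof(x):=\int_\RR f(y)f(x+y)\,dy.
\]
Both $\ff$ and $\fof$ are again pdfs. Every integrand below is nonnegative, so Tonelli's theorem justifies each change in the order of integration. The first lemma is standard.

\begin{lemma}\label{lem:norm}
Every pdf $f$ satisfies $\|\fof\|_2^2=\|\ff\|_2^2\le\ffi$.
\end{lemma}

\begin{proof}
Replacing $x$ by $x-y-z$ gives
\begin{align*}
\|\fof\|_2^2&=\iiint f(y)f(z)f(x+y)f(x+z)\,dx\,dy\,dz\\
&=\iiint f(y)f(z)f(x-z)f(x-y)\,dx\,dy\,dz=\|\ff\|_2^2.
\end{align*}
The inequality holds because $\ff$ is a pdf.
\end{proof}

Our kernel is
\[
K(x):=e^{-|x|},\qquad\text{for which}\qquad \int_\RR K=2\quad\text{and}\quad\int_\RR K^2=1.
\]
The next lemma is also known, in another language: it expresses the fact that a segment of length $\ell$, here $\ell=8$, has magnitude $1+\ell/2$ (see \cite{LW,Meckes}). We prove it by smoothing and applying Cauchy--Schwarz, in the manner of Erd\H{o}s and Tur\'an~\cite{ET}.

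\begin{lemma}\label{lem:energy}
Every pdf $g$ supported on $[-4,4]$ satisfies
\[
\iint K(x-y)g(x)g(y)\,dx\,dy\ge\frac15.
\]
\end{lemma}

\begin{proof}
Put $\phi(t):=\int_{-\infty}^t e^{x-t}g(x)\,dx$. Since
\[
\int_x^\infty e^{x-t}\,dt=1
\qquad\text{and}\qquad
2\int_{\max\{x,y\}}^\infty e^{x-t}e^{y-t}\,dt=K(x-y),
\]
we have $\int_\RR\phi=1$, and the double integral in the lemma equals $2\int_\RR\phi^2$.

Now $\phi(t)=0$ for $t\le-4$, and $\phi(t)=ce^{4-t}$ for $t\ge4$, where $c:=\phi(4)$. Hence $\int_4^\infty\phi=c$ and $2\int_4^\infty\phi^2=c^2$. The remaining mass $1-c$ lies on $[-4,4]$, so Cauchy--Schwarz gives $\int_{-4}^4\phi^2\ge(1-c)^2/8$. Altogether,
\[
2\int_\RR\phi^2\ge\frac{(1-c)^2}4+c^2=\frac15+\frac{(5c-1)^2}{20}\ge\frac15.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The function $f^{\ast h/2}$ is nonnegative, has integral $\|f\|_1^{h/2}$, and vanishes outside an interval of length $hI/2$. Its autoconvolution is $f^{\ast h}$, so only the case $h=2$ needs proof. The ratio $I\ffi/\|f\|_1^2$ is unchanged when $f$ is translated, dilated, or multiplied by a positive constant. We may therefore take $f$ to be a pdf supported on $[-4,4]$, with $I=8$, and the claim becomes
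\[
M:=\ffi>\frac{1.28}{16}=\frac2{25}.
\]
We may assume that $M$ is finite.

We begin with the upper estimate. The pdf $\fof$ is supported on $[-8,8]$, and
\[
\int_{-8}^8(1+4K)^2\le16+8\int_\RR K+16\int_\RR K^2=48.
\]
Cauchy--Schwarz and Lemma~\ref{lem:norm} therefore give $\int_\RR(\fof)(1+4K)\le\sqrt{48M}$. Also $\int_\RR(\ff)K\le M\int_\RR K=2M$. Hence
\begin{equation}\label{eq:upper}
1+4\int_\RR(\ff+\fof)K\le8M+\sqrt{48M}.
\end{equation}

For the lower estimate, let $g(x):=\frac12\big(f(x)+f(-x)\big)$, which is another pdf supported on $[-4,4]$. Using the evenness of $K$ and then Lemma~\ref{lem:energy}, we find that
\begin{equation}\label{eq:lower}
\begin{aligned}
\int_\RR(\ff+\fof)K&=\iint\big(K(x+y)+K(x-y)\big)f(x)f(y)\,dx\,dy\\
&=2\iint K(x-y)g(x)g(y)\,dx\,dy\ge\frac25.
\end{aligned}
\end{equation}

If $M\le\frac2{25}$, then \eqref{eq:upper} and \eqref{eq:lower} would give
\[
\frac{13}5\le8M+\sqrt{48M}\le\frac{16+\sqrt{2400}}{25}<\frac{16+49}{25}=\frac{13}5,
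\]
which is absurd. Thus $M>\frac2{25}$, and the theorem is proved.\qed

\section{Deriving the corollaries}\label{sec:corollaries}

These deductions are those of \cite[Section~4]{MO}, included for completeness. Let $\chi_B$ be the indicator function of a set $B$.

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
By Theorem~\ref{thm:main}, there is an $x$ with $\chi_B\ast\chi_B(x)>0.64\,\epsilon^2$. The left side is the measure of $B\cap(x-B)$, a set invariant under $y\mapsto x-y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Write $p(x)=\sum_i p_ix^i$ and $p(x)^2=\sum_k q_kx^k$. The function $f:=\sum_i p_i\chi_{[i,i+1)}$ vanishes outside $[0,n]$, has integral $p(1)$, and satisfies
\[
\ff(x)=\sum_k q_k\max\{0,1-|x-k-1|\}\le\max_k q_k.
\]
Theorem~\ref{thm:main} now gives $\max_k q_k>0.64\,p(1)^2/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Bg}]
Let $A\subseteq\{1,\dots,n\}$ be a nonempty $B^\ast[g]$ set, and put $p(x):=\sum_{a\in A}x^{a-1}$. No coefficient of $p^2$ exceeds $g$, so Corollary~\ref{cor:poly} gives $g>\frac{16}{25}|A|^2/n$.
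\end{proof}

\section{Open problems}\label{sec:open}

The best constant in Theorem~\ref{thm:main} for $h=2$ is unknown; it lies between $1.2937$ and $1.503$ (see \cite{KP} and its references). Neither of our lemmas can be improved by a constant factor. For Lemma~\ref{lem:norm} this is a recent theorem of Crmari\'c, Kova\v{c}, and Rup\v{c}i\'c \cite{CKR}. In Lemma~\ref{lem:energy}, equality is approached when $g$ has mass $\frac1{10}$ close to each endpoint and the rest of its mass is spread uniformly.

The natural thing to vary is therefore the kernel, which should give a large lower bound in \eqref{eq:lower} while having a small $L^2$ norm. A kernel of the type used in \cite{MO}, with integral $1$ and support $(-\delta,\delta)$, gives a lower bound with main term $2/(I+\delta)$. For $I=8$ and $\delta=2$ this is $\frac15$, exactly what \eqref{eq:lower} gives for the pdf $K/2$. But the squared $L^2$ norm of $K/2$ is $0.25$, against about $0.287$ for the kernel of \cite{MO} at this scale. This is how our argument passes $1.276$, the limit estimated in \cite{MV} for the method with that kernel. We have no reason to think that $e^{-|x|}$ is itself optimal.

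\begin{question}
Which kernel gives the largest constant in the argument of Section~\ref{sec:proof}? In particular, is there one that yields $1.3$ with a proof that can still be checked by hand?
\end{question}

\end{document}
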